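\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\parskip\medskipamount
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pw}{\mathbf{P}}
\newcommand{\Ew}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

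\begin{document}

\title{\bf A short proof of cutoff for random walk on random graphs with communities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hermon, \v{S}arkovi\'c and Sousi showed that simple random walk on a configuration model with $n$ vertices and boundedly many communities has cutoff exactly when $\alpha\log n\to\infty$, where $\alpha$ measures the bottleneck between the communities. We give a short self-contained proof of their theorem. It covers both of their models, the non-lazy walk, the worst starting point and the bound $\sqrt{\log n/\alpha}$ on the window. We work on the universal cover of the graph itself, where entropic concentration follows from the spectral gap, and we return to the graph by a first moment estimate for two walks. No limiting random tree, regeneration times or truncated explorations are needed.
\end{abstract}

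\section{Introduction}\label{sec:intro}

This paper gives a new proof of the cutoff dichotomy of Hermon, \v{S}arkovi\'c and Sousi~\cite{HSS} for random graphs with communities. We begin with their two models, the first of which is due to Ben-Hamou~\cite{BH}.

In both, a set $V$ of $n$ vertices is partitioned into communities $V_1,\ldots,V_m$, with $m\ge2$, and each vertex $x$ carries a prescribed number $\deg(x)$ of half-edges. We write $H$ for the set of half-edges, $N=|H|$, $N_i$ for the number of half-edges in $V_i$, and $v(h)$ for the vertex carrying $h$. A perfect matching of $H$, viewed as an involution $\sigma$, defines a multigraph $G$ with edges $\{h,\sigma h\}$.

\begin{definition}[$2$-communities model]\label{def:two}
Let $m=2$, and let $N_1,N_2$ and $p$ be even, with $2\le p\le\min\{N_1,N_2\}$. The matching $\sigma$ is uniform among those with exactly $p$ edges between $V_1$ and $V_2$. We set $\alpha=p/N_1+p/N_2$.
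\end{definition}

\begin{definition}[$m$-communities model]\label{def:many}
Each half-edge is declared in advance to be internal or outgoing, and $\deg^{\rm int}(x)$ is the number of internal ones at $x$. Let $(E_{ij})$ be a symmetric matrix of non-negative integers with even diagonal, such that $V_i$ has $E_{ii}$ internal and $\sum_{j\ne i}E_{ij}$ outgoing half-edges. The matching $\sigma$ is uniform among those which pair the internal half-edges of each community with one another and have exactly $E_{ij}$ edges between $V_i$ and $V_j$ for all $i\neq j$. We let $\alpha$ be the Cheeger constant of the chain $Q(i,j)=E_{ij}/N_i$, namely
\begin{equation}\label{eq:cheeger}
\min\bigg\{\frac{\sum_{i\in J,\,j\notin J}E_{ij}}{\sum_{i\in J}N_i}\ :\ J\subseteq\{1,\ldots,m\},\ 0<\sum_{i\in J}N_i\le \frac N2\bigg\}.
\end{equation}
\end{definition}

Simple random walk $X$ on $G$ picks a uniform half-edge $h$ at its current position and moves to $v(\sigma h)$. Its transition matrix $P$ is reversible with respect to $\pi(x)=\deg(x)/N$. We put
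\[
d_x(t)=\|P^t(x,\cdot)-\pi\|_{\TV},\qquad d(t)=\max_x d_x(t),\qquad \bar d(t)=\sum_x\pi(x)d_x(t),
\]
all of which are non-increasing in $t$, and $\tmix(\varepsilon)=\min\{t:d(t)\le\varepsilon\}$. We consider sequences of models with $n\to\infty$. \emph{With high probability} means with probability $1-o(1)$, and there is \emph{cutoff with high probability} if $\tmix(\varepsilon)/\tmix(1-\varepsilon)\to1$ in probability for each $\varepsilon\in(0,1)$.

Our assumptions are those of~\cite{HSS}. For constants $\Delta$ and $\eta>0$,
\begin{align}
&|V_i|\ge\eta n\ \text{ for all }i,\qquad 3\le\deg(x)\le\Delta\ \text{ for all }x&&\text{(both models)},\label{eq:A1}\\
&\alpha\le1&&\text{($2$-communities model)},\label{eq:A2}\\
&Q\text{ is irreducible},\qquad \deg^{\rm int}(x)\ge3\ \text{ for all }x&&\text{($m$-communities model)}.\label{eq:A3}
\end{align}
In particular $m\le1/\eta$ and $0<\alpha\le1$ in both models.

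\emph{Notation}: The letters $c,C$ denote positive constants which depend only on $\Delta$ and $\eta$ and may change from line to line, and $n$ is always taken large enough. We write $a\lesssim b$ if $a/b$ is bounded, $a\asymp b$ if $a\lesssim b\lesssim a$, and $a\gg b$ if $a/b\to\infty$. The symbols $\PP,\EE$ refer to the random graph, and $\Pw_\mu,\Ew_\mu$ to the walk on a fixed graph started from $\mu$. Norms and inner products of functions on $V$ are taken with respect to $\pi$.

The following is \cite[Theorems~1.3 and~1.4]{HSS}.

\begin{theorem}\label{thm:main}
Consider simple random walk on either model, under \eqref{eq:A1}--\eqref{eq:A3}.
\begin{enumerate}
\item[(i)] If $\alpha\gg1/\log n$, then with high probability there is cutoff and $\tmix(1/4)\asymp\log n$. For every $\varepsilon\in(0,1/2)$ there is a constant $C(\varepsilon)$, depending also on $\Delta$ and $\eta$, such that with high probability
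\[
\tmix(\varepsilon)-\tmix(1-\varepsilon)\le C(\varepsilon)\sqrt{\frac{\log n}{\alpha}}.
\]
\item[(ii)] If $\alpha\lesssim1/\log n$, then with high probability $\tmix(1/4)\asymp1/\alpha$ and there is no cutoff.
\end{enumerate}
\end{theorem}

Let $1=\lambda_1\ge\cdots\ge\lambda_n$ be the eigenvalues of $P$, and let $\gamma=1-\lambda_2$ and $\gamma_*=1-\max_{j\ge2}|\lambda_j|$ be the spectral gap and the absolute spectral gap. On the way we also recover \cite[Proposition~1.5]{HSS}.

\begin{prop}\label{prop:gap}
In both models, $c\alpha\le\gamma_*\le\gamma\le2\alpha$ with high probability.
\end{prop}

\subsection{Related work}

Cutoff for random regular graphs is due to Lubetzky and Sly~\cite{LS}. For the configuration model it was proved by Berestycki, Lubetzky, Peres and Sly~\cite{BLPS} from a typical vertex, and by Ben-Hamou, Lubetzky and Peres~\cite{BLP} from the worst one. Their method is to prove entropic concentration on a random tree using regeneration times, and then to couple a truncation of this tree with the graph. It is the basis of~\cite{HSlyS}, of~\cite{HSS}, and of the recent work of Sly and Yang~\cite{SY}. The threshold $\alpha\asymp1/\log n$ was first found by Ben-Hamou~\cite{BH} for the non-backtracking walk. We know of no proof of Theorem~\ref{thm:main} other than the one in~\cite{HSS}.

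We keep the principle that entropic concentration and a spectral gap together give cutoff (see~\cite{BLPS}, and Salez~\cite{Salez} for a general formulation). From~\cite{HSS} we take the observation that small sets expand at a rate independent of $\alpha$, and that this should be used before the gap. From~\cite{BLP} we take the idea of handling the worst starting point by concentration over the boundary of a small ball.

Our other tools also have precedents. Lower bounds through a covering tree appear in \cite{LP,BL,CK}. The Green distance and its relation to entropy come from random walks on groups~\cite{BHM}. Revealing a random graph along a closed walk goes back to Broder and Shamir~\cite{BS}, and Golubev and Kamber~\cite{GK} relate counts of closed paths to cutoff from most vertices of a regular expander. Switching the boundary edges of a ball with random edges is the local resampling of Bauerschmidt, Huang and Yau~\cite{BHY}. Our expansion estimate is a first moment count in the tradition of Bollob\'as~\cite{Bol}, followed by a weighted integration over level sets as in Kwok, Lau, Lee, Oveis Gharan and Trevisan~\cite{KLLOT}. Pairs of sets are used to control negative eigenvalues in~\cite{Tre}.

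\subsection{Organisation}

Section~\ref{sec:overview} describes the argument. Section~\ref{sec:models} collects what we use about the two models, after which they are treated together. Section~\ref{sec:tree} concerns the covering tree. In Section~\ref{sec:gap} we prove Proposition~\ref{prop:gap} and Theorem~\ref{thm:main}(ii). Section~\ref{sec:typical} treats a typical starting point, and Section~\ref{sec:worst} completes the proof of Theorem~\ref{thm:main}(i). One counting lemma is proved in the appendix.

\section{Overview}\label{sec:overview}

\subsection{Entropic concentration}

Fix $G$, start $X$ from $\pi$, and lift it to a walk $\tX$ on the universal cover of $G$. Let $F(x,y)$ be the probability that a walk on the cover started from $x$ ever hits $y$, and let $I_t=-\log F(\tX_0,\tX_t)$. Since $F$ is multiplicative along geodesics, an increment of $I_t$ is determined by the last few steps of $X$, up to an exponentially small probability. The spectral gap of $G$ then gives $\Var(I_t)\le Ct/\alpha$. This replaces the multi-type tree of~\cite{HSS}, its regeneration structure, and the analysis of the non-reversible chain of regeneration types.

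To return to $G$, note that the expected difference between $P^t(X_0,X_t)$ and its counterpart on the cover is the probability that two independent walks end at the same vertex while their lifts do not. Such walks close a cycle, and this has probability $O(t^2/(\alpha n))$. Thus, typically,
\[
P^t(X_0,X_t)\le e^{-I_t}+\frac{(\log n)^{C}}{n}.
\]
Only $2t$ edges are revealed here, and this estimate replaces the truncation and the coupling.

\subsection{Expansion and the worst starting point}

Let $\Pi f$ be the function equal on each community to the $\pi$-average of $f$ there. All our spectral estimates follow from the single inequality
\begin{equation}\label{eq:key}
c_0\|f-\Pi f\|_2^2\le\|f\|_2^2-\|Pf\|_2^2\qquad\text{for all }f:V\to\mathbb{R}.
\end{equation}
It holds with high probability for all values of $\alpha$. It controls both ends of the spectrum, so we never pass through the lazy walk.

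Finally, we rewire edges leaving a small ball around $x$ to uniformly chosen places. This preserves the law of the graph and hardly changes $\bar d$, and afterwards the walk from $x$ has a fair chance of arriving at a typical vertex. This bounds $d$ in terms of $\bar d$ without revisiting the entropy argument.

We locate the cutoff as the time at which $\Ew_\pi[I_t]$ reaches $\log n$. The proof in~\cite{HSS} also expresses this time through the speed and entropy on a random tree, which is used there for a comparison with the non-backtracking walk. That description is not part of Theorem~\ref{thm:main} and we do not derive it.

\section{Common features of the two models}\label{sec:models}

We divide $H$ into \emph{classes}. In the $2$-communities model the classes are $H_1$ and $H_2$, where $H_i$ consists of all half-edges of $V_i$. In the $m$-communities model $H_i$ consists of the internal half-edges of $V_i$, and the outgoing half-edges of each community form a further class. In both cases we call the elements of $H_1\cup\cdots\cup H_m$ \emph{core} half-edges. Core half-edges are matched to core half-edges, every vertex carries at least three of them, and $|H_i|\ge cN$.

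A permutation $\varphi$ of $H$ is \emph{admissible} if it preserves every class. Conjugation by such a permutation is a bijection of the set of allowed matchings, which gives the following symmetry.
\begin{enumerate}
\item[(S)] Suppose that some edges have been revealed, and that $\varphi$ is admissible and fixes their half-edges. Then $\varphi\sigma\varphi^{-1}$ has the same conditional law as $\sigma$.
\end{enumerate}

Define the non-negative quadratic forms $\cE_\pm(f)=\|f\|_2^2\pm\langle f,Pf\rangle$.

\begin{lemma}\label{lem:basic}
Every class has at least $c\alpha n$ elements, and $\gamma\le2\alpha$. If $g$ is constant on each community and has mean zero, then $\cE_\pm(g)\ge c\alpha\|g\|_2^2$.
\end{lemma}

\begin{proof}
In the $2$-communities model set $E_{12}=E_{21}=p$ and $E_{ii}=N_i-p$. Then \eqref{eq:cheeger} equals $p/\min\{N_1,N_2\}\in[\alpha/2,\alpha]$, and $\alpha\le1$ means $p\le N_1N_2/N$, so that $E_{ii}\ge N_i^2/N$. Hence in both models, for every $i$ and every non-empty proper subset $J$ of $\{1,\ldots,m\}$,
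\begin{equation}\label{eq:cuts}
E_{ii}\ge cN\qquad\text{and}\qquad\sum_{j\in J,\,k\notin J}E_{jk}\ge c\alpha N.
\end{equation}
Taking $J$ to be a singleton gives the claim on class sizes. If $g$ equals $g_i$ on $V_i$, then
\[
\cE_\pm(g)=\frac1{2N}\sum_{i,j}E_{ij}(g_i\pm g_j)^2.
\]
Taking $g_i=\one(i\in J)$ for a minimiser $J$ in \eqref{eq:cheeger} gives $\gamma\le\cE_-(g)/\Var_\pi(g)\le2\alpha$. For any such community-wise constant $g$, the diagonal terms give $\cE_+(g)\ge c\|g\|_2^2$. If $g\neq0$ has mean zero, then $\max g-\min g\ge\|g\|_2$, so two consecutive values of $g$ differ by at least $\|g\|_2/m$. Applying \eqref{eq:cuts} to the cut between them gives $\cE_-(g)\ge c\alpha\|g\|_2^2$.
\end{proof}

An \emph{exploration} starts from a vertex chosen independently of $\sigma$. At each step it selects an unrevealed half-edge at a vertex already reached, and reveals its partner. The selection may depend on the past and on independent randomness. Loops and double edges count as cycles.

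\begin{lemma}\label{lem:cycle}
An exploration with at most $k$ steps reveals a cycle with probability at most $Ck^2/(\alpha n)$.
\end{lemma}

\begin{proof}
Let $c$ be the constant in the bound on class sizes. We may assume $k\le c\alpha n/4$, as otherwise the claim is trivial. By (S), the available half-edges in any one class are equally likely to be the partner of the selected one, so each has conditional probability at most $1/(c\alpha n-2k)\le2/(c\alpha n)$. A step closes a cycle only if the partner is one of the at most $\Delta k$ half-edges at vertices already reached. Now sum over the steps.
\end{proof}

\section{The covering tree}\label{sec:tree}

A non-backtracking path from $x$ is a finite sequence of half-edges $h_1,\ldots,h_k$ with $v(h_1)=x$, $v(h_{j+1})=v(\sigma h_j)$ and $h_{j+1}\ne\sigma h_j$. These paths, including the empty one, are the vertices of the \emph{covering tree} $T_x$, in which each path is joined to its one-step extensions. A path \emph{projects} to its endpoint in $G$. The edges at a vertex of $T_x$ correspond to the half-edges at its projection $y$, and the tree seen from this vertex is a copy of $T_y$. The walk $X$, together with the half-edges that it uses, therefore lifts to a simple random walk $\tX$ on $T_{X_0}$ started from the root. We write $\tP$ for its transition matrix.

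For vertices $x,y$ of a covering tree, let $F(x,y)$ be the probability that the walk from $x$ visits $y$ at some time $t\ge0$. Then $\tP^t(x,y)\le F(x,y)$, and $F(x,y)\ge1/\Delta$ for neighbours. By the strong Markov property,
\begin{equation}\label{eq:mult}
F(x,z)=F(x,y)F(y,z)\qquad\text{if $y$ lies on the geodesic from $x$ to $z$.}
\end{equation}

\begin{lemma}\label{lem:tree}
On any covering tree the following hold, with $\rho=2\sqrt2/3<1$.
\begin{enumerate}
\item[(a)] $F(x,y)\le2^{-\dist(x,y)}$. The expected distance of the walk from its starting point at time $t$ is at least $t/3$, and the expected time to reach distance $k$ is at most $3k$.
\item[(b)] $\tP^t(x,y)\le\rho^t\,2^{-\dist(x,y)/2}$.
\item[(c)] For all $x$ and $\ell\ge0$, at most $4(\ell+1)e^{\ell}$ vertices $y$ satisfy $F(x,y)\ge e^{-\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All degrees are at least $3$, so the distance from any fixed vertex increases at each step with conditional probability at least $2/3$. Comparison with a biased walk on $\mathbb Z$ gives (a). For the same reason $f=2^{-\dist(\cdot,y)/2}$ satisfies $\tP f\le(\frac13\sqrt2+\frac23\frac1{\sqrt2})f=\rho f$, and (b) follows because $\one_{\{y\}}\le f$.

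For $y$ at distance $k\ge1$ from $x$, consider the event that the walk from $x$ hits $y$ and never afterwards visits the neighbour of $y$ closest to $x$. By (a) its probability is at least $F(x,y)/2$, and for fixed $k$ these events are disjoint. So $F(x,\cdot)$ sums to at most $2$ over each sphere around $x$, and each sphere contains at most $2e^\ell$ of the vertices in (c). By (a), only radii $k\le\ell/\log2$ contribute.
\end{proof}

\subsection{Concentration of the Green distance}

Recall that $I_t=-\log F(\tX_0,\tX_t)$. The next lemma does not use the randomness of $G$.

\begin{lemma}\label{lem:var}
For every realisation of $G$ with $\gamma_*>0$ and every $t$,
\[
|I_{t+1}-I_t|\le\log\Delta,\qquad \Ew_\pi[I_t]\ge\frac{\log2}{3}\,t,\qquad \Var_\pi(I_t)\le\frac{Ct}{\gamma_*}.
\]
\end{lemma}

\begin{proof}
The bound on the mean follows from Lemma~\ref{lem:tree}(a). For $r\le s$ set
\[
\xi_{r,s}=\log F(\tX_r,\tX_s)-\log F(\tX_r,\tX_{s+1}),
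\]
so that $I_t=\sum_{s<t}\xi_{0,s}$. The edge $\{\tX_s,\tX_{s+1}\}$ splits the tree in two. By \eqref{eq:mult}, $\xi_{r,s}$ equals $-\log F(\tX_s,\tX_{s+1})$ if $\tX_r$ is on the side of $\tX_s$, and $\log F(\tX_{s+1},\tX_s)$ otherwise. Hence $|\xi_{r,s}|\le\log\Delta$, and $\xi_{0,s}=\xi_{r,s}$ unless $\tX_s$ lies on the geodesic from $\tX_r$ to $\tX_0$. Conditioning on the first $r$ steps and summing Lemma~\ref{lem:tree}(b) along this geodesic, we get
\[
\Pw_\pi(\xi_{0,s}\ne\xi_{r,s})\le4\rho^{s-r}.
\]
The conditional mean of $\xi_{r,s}$ given the first $r$ steps has the form $g(X_r)$ with $|g|\le\log\Delta$, because the tree seen from $\tX_r$ is a copy of $T_{X_r}$. For $u<r$ the variable $\xi_{0,u}$ depends only on the first $u+1$ steps. So stationarity and the Cauchy--Schwarz inequality give
\[
\Cov_\pi(\xi_{0,u},\xi_{r,s})=\Ew_\pi\big[\xi_{0,u}\cdot P^{r-u-1}(g-\pi(g))(X_{u+1})\big]\le(\log\Delta)^2(1-\gamma_*)^{r-u-1}.
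\]
For $u<s$ we choose $r=\lceil(u+s)/2\rceil$ and combine the last two displays to obtain
\[
\Cov_\pi(\xi_{0,u},\xi_{0,s})\le C(1-\gamma_*)^{\lceil(s-u)/2\rceil-1}+C\rho^{\lfloor(s-u)/2\rfloor}.
\]
The sum of the right hand side over $s>u$ is at most $C/\gamma_*$, and the variance bound follows.
\end{proof}

\subsection{Comparison with the graph}

Let $Z_t=P^t(X_0,X_t)-\tP^t(\tX_0,\tX_t)$. Since $X$ is the projection of $\tX$, we have $Z_t\ge0$. Moreover,
\begin{equation}\label{eq:compare}
P^t(X_0,X_t)\le e^{-I_t}+Z_t.
\end{equation}

\begin{lemma}\label{lem:two}
For all $t$ we have $\EE\big[\Ew_\pi[Z_t]\big]\le Ct^2/(\alpha n)$.
\end{lemma}

\begin{proof}
Given $G$ and $X_0$, let $Y$ be an independent walk from $X_0$, with lift $\widetilde Y$. Then $\Ew_\pi[Z_t]$ is the probability, given $G$, that $X_t=Y_t$ and $\tX_t\ne\widetilde Y_t$. On this event $\tX_t$ and $\widetilde Y_t$ are two different non-backtracking paths with the same endpoints, both made of edges crossed by the walks. These edges must then contain a cycle. Revealing $\sigma$ only when one of the two walks needs it is an exploration with at most $2t$ steps, so Lemma~\ref{lem:cycle} applies.
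\end{proof}

\section{Controlling the relaxation time}\label{sec:gap}

The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:iso}
There is $\delta=\delta(\Delta,\eta)>0$ such that with high probability, for all $A,B\subseteq V$,
\begin{equation}\label{eq:iso}
\delta\sum_{i=1}^m\min\{|V_i\cap A|,|V_i\setminus A|\}\le\big|\{h\in H:\one_A(v(h))\ne\one_B(v(\sigma h))\}\big|.
\end{equation}
\end{lemma}

We write $\cG$ for the set of realisations of $G$ with this property.

\begin{lemma}\label{lem:key}
There is $c_0=c_0(\Delta,\eta)\in(0,1)$ such that \eqref{eq:key} holds for all $G\in\cG$.
\end{lemma}

\begin{proof}
Let $\mu_i$ be a median of the values of $f$ on $V_i$, and set
\[
u(x)=|f(x)-\mu_i|\ \ (x\in V_i),\qquad D_h=|f(v(h))-Pf(v(\sigma h))|,\qquad\omega(r)=\min_i|r-\mu_i|.
\]
Apply \eqref{eq:iso} to $A=\{f>r\}$ and $B=\{Pf>r\}$. For all but finitely many $r$, the $i$-th minimum counts the $x\in V_i$ for which $r$ lies between $\mu_i$ and $f(x)$, and the right hand side counts the $h$ for which $r$ lies between $f(v(h))$ and $Pf(v(\sigma h))$.

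We integrate against $\omega(r)\,dr$. The integral of $\omega$ over an interval of length $\ell$ is at least $\ell^2/(8m)$, since $\{\omega<\ell/(4m)\}$ has measure at most $\ell/2$. Between $f(v(h))$ and $Pf(v(\sigma h))$ we have $\omega\le u(v(h))+D_h$. Therefore
\[
\frac{\delta}{8m\Delta}\sum_hu(v(h))^2\le\frac{\delta}{8m}\sum_xu(x)^2\le\sum_hD_h\big(u(v(h))+D_h\big).
\]
By the Cauchy--Schwarz inequality this implies $\sum_hu(v(h))^2\le C\sum_hD_h^2$. To conclude, observe that $\frac1N\sum_hu(v(h))^2\ge\|f-\Pi f\|_2^2$, as $\Pi$ is an orthogonal projection, and that
\[
\frac1N\sum_hD_h^2=\|f\|_2^2-2\langle f,P^2f\rangle+\|Pf\|_2^2=\|f\|_2^2-\|Pf\|_2^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
In view of Lemmas~\ref{lem:basic} and~\ref{lem:iso}, it remains to show that $\gamma_*\ge c\alpha$ for $G\in\cG$. Let $f$ have mean zero. Since $1-\lambda^2\le2(1\pm\lambda)$ on $[-1,1]$, \eqref{eq:key} gives $\|f-\Pi f\|_2^2\le C\cE_\pm(f)$. By Lemma~\ref{lem:basic},
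\[
c\alpha\|\Pi f\|_2^2\le\cE_\pm(\Pi f)\le2\cE_\pm(f)+2\cE_\pm(f-\Pi f)\le2\cE_\pm(f)+4\|f-\Pi f\|_2^2\le C\cE_\pm(f).
\]
Adding the two estimates gives $\cE_\pm(f)\ge c\alpha\|f\|_2^2$ for both signs, as required.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $G\in\cG$. For all $x,y\in V$ and $s\ge0$,
\begin{equation}\label{eq:heat}
P^s(x,y)\le C(e^{-cs}+n^{-1/2}).
\end{equation}
For every probability measure $\mu$ on $V$, $M\ge1$, $\varepsilon\in(0,1)$ and $s\ge C\log M+C\alpha^{-1}\log(2/\varepsilon)$,
\begin{equation}\label{eq:smooth}
\|\mu P^s-\pi\|_{\TV}\le\mu\big(\{y:\mu(y)>M\pi(y)\}\big)+\varepsilon.
\end{equation}
\end{corollary}

\begin{proof}
We can write \eqref{eq:key} as $\|Pf\|_2^2\le(1-c_0)\|f\|_2^2+c_0\|\Pi f\|_2^2$. Since $\pi(V_i)\ge c$, we have $\|\Pi f\|_2\le C\|f\|_1$. As $P$ contracts $\|\cdot\|_1$, iteration gives
\begin{equation}\label{eq:nash}
\|P^sf\|_2^2\le e^{-c_0s}\|f\|_2^2+C\|f\|_1^2.
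\end{equation}
Taking $f=\one_{\{y\}}$ and using $c/n\le\pi(\cdot)\le C/n$ proves \eqref{eq:heat}.

Next let $f=(\mu/\pi)\one(\mu\le M\pi)$, so that $\|f\|_1\le1$ and $\|f\|_2^2\le M$. The remaining part of $\mu$ contributes at most its mass to the left hand side of \eqref{eq:smooth}, and by reversibility $f$ contributes at most $\|P^sf-\pi(f)\|_2$. By \eqref{eq:nash}, $\|P^{s_0}f\|_2\le C$ for $s_0=\lceil c_0^{-1}\log M\rceil$. Since $\gamma_*\ge c\alpha$, we get $\|P^sf-\pi(f)\|_2\le Ce^{-c\alpha(s-s_0)}\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $G\in\cG$. Taking $M=N$ in \eqref{eq:smooth} gives $\tmix(1/4)\le C(\log n+1/\alpha)\lesssim1/\alpha$. Conversely, let $f$ be a mean zero eigenfunction for $\lambda_2$, and let $x$ maximise $|f|$. Then $|\lambda_2^tf(x)|=|P^tf(x)-\pi(f)|\le2d(t)|f(x)|$. As $\alpha\to0$, we have $\lambda_2\ge1-2\alpha\ge e^{-4\alpha}$, and so
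\[
\tmix(\varepsilon)\ge\frac1{4\alpha}\log\frac1{2\varepsilon}.
\]
Thus $\tmix(1/4)\asymp1/\alpha$. For a small enough fixed $\varepsilon$ we also get $\tmix(\varepsilon)\ge2\tmix(1/4)\ge2\tmix(1-\varepsilon)$, which rules out cutoff.
\end{proof}

\section{Cutoff from a typical starting point}\label{sec:typical}

From now on $\alpha\gg1/\log n$. We set
\[
w=\Big\lceil\sqrt{\alpha^{-1}\log n}\,\Big\rceil\qquad\text{and}\qquad L=\lceil(\log n)^2\rceil,
\]
and note that $\max\{\sqrt{\log n},1/\alpha\}\le w=o(\log n)$.

\begin{prop}\label{prop:typical}
For every $\varepsilon\in(0,1)$ there is an integer $C_\varepsilon$ such that with high probability there is a time $t_0\in[c\log n,C\log n]$, depending on $G$ and $\varepsilon$, with
\[
\bar d(t_0)>1-\varepsilon\qquad\text{and}\qquad\bar d(t_0+C_\varepsilon w)\le\varepsilon.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:two}, $\sum_{t\le L}\Ew_\pi[Z_t]$ has expectation at most $C(\log n)^7/n$. So with high probability $G\in\cG$ and
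\begin{equation}\label{eq:Z}
\Ew_\pi[Z_t]\le(\log n)^8/n\qquad\text{for all }t\le L.
\end{equation}
Fix such a graph. Let $A\ge1$ be a constant, and let $t_0$ be the first time at which $\Ew_\pi[I_t]\ge\log n-2Aw$. By Lemma~\ref{lem:var} the overshoot is at most $\log\Delta$, we have $c\log n\le t_0\le C\log n$, and $\Var_\pi(I_{t_0})\le Cw^2$. For large $n$ these hold with constants independent of $A$. By Chebyshev's inequality we can thus choose $A=A(\varepsilon)$ so that
\begin{equation}\label{eq:conc}
\Pw_\pi\left(\frac{e^{Aw}}{n}\le e^{-I_{t_0}}\le\frac{e^{3Aw}}{n}\right)\ge1-\frac\varepsilon4.
\end{equation}

For the lower bound, let $U_x\subseteq V$ be the projection of the set of vertices of $T_x$ which are hit from the root with probability at least $e^{Aw}/n$. Lemma~\ref{lem:tree}(c) gives $\pi(U_x)\le Ce^{-Aw}\log n=o(1)$. Hence, by \eqref{eq:conc},
\[
\bar d(t_0)\ge\sum_x\pi(x)\big(P^{t_0}(x,U_x)-\pi(U_x)\big)\ge1-\frac\varepsilon4-o(1).
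\]

For the upper bound, \eqref{eq:Z} and Markov's inequality give $\Pw_\pi(Z_{t_0}>e^{3Aw}/n)=o(1)$. Let $M=\Delta e^{3Aw}$, so that $M\pi(y)\ge2e^{3Aw}/n$ for all $y$. By \eqref{eq:compare} and \eqref{eq:conc},
\[
\Pw_\pi\big(P^{t_0}(X_0,X_{t_0})>M\pi(X_{t_0})\big)\le\frac\varepsilon2.
\]
We apply \eqref{eq:smooth} to $\mu=P^{t_0}(x,\cdot)$, with $\varepsilon/2$ in place of $\varepsilon$, and average over $x\sim\pi$. This gives $\bar d(t_0+s)\le\varepsilon$ once $s\ge C\log M+C\alpha^{-1}\log(4/\varepsilon)$, and the last quantity is at most $C_\varepsilon w$.
\end{proof}

\section{Back to the worst starting point}\label{sec:worst}

Let $K=\lceil(\log n)^{1/4}\rceil$ and $R=\lceil(\log n)^{1/2}\rceil$, so that $\log\log n\ll K\ll R\le w$. Set $\kappa=1/(4\Delta)$.

\begin{prop}\label{prop:worst}
There are constants $C_1\ge1$ and $C_2\in\mathbb N$ such that with high probability
\[
d(t+C_2R)\le(1-\kappa)d(t)+C_1\bar d(t)+\frac3K\qquad\text{for all }t\le L.
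\]
\end{prop}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $\varepsilon\in(0,1/2)$. Apply Proposition~\ref{prop:typical} with $\varepsilon'=\kappa\varepsilon/(3C_1)$, and put $t_1=t_0+C_{\varepsilon'}w$. Choose $j=j(\varepsilon)$ with $(1-\kappa)^j\le\varepsilon/3$. Since $\bar d(t)\le\varepsilon'$ for $t\ge t_1$, and $t_1+jC_2R\le L$, applying Proposition~\ref{prop:worst} $j$ times gives
\[
d(t_1+jC_2R)\le(1-\kappa)^j+\frac1\kappa\Big(C_1\varepsilon'+\frac3K\Big)\le\varepsilon.
\]
Also $d(t_0)\ge\bar d(t_0)>1-\varepsilon$. Hence with high probability
\[
t_0\le\tmix(1-\varepsilon)\le\tmix(\varepsilon)\le t_0+(C_{\varepsilon'}+jC_2)w.
\]
As $t_0\asymp\log n$ and $w=o(\log n)$, all the claims follow.
\end{proof}

With $C_1$ to be fixed in the next proof, we call a vertex $x$ \emph{bad} for $G$ if for some $t\le L$
\[
d_x(t+2R)>(1-\kappa)d(t)+C_1\bar d(t)+\frac2K.
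\]
We do not need to exclude bad vertices, only to show that there are few of them.

\begin{lemma}\label{lem:bad}
For every $x\in V$ we have $\PP(G\in\cG\text{ and $x$ is bad for }G)\le e^{CR}/n$.
\end{lemma}

\begin{proof}
\emph{Step 1: the switching.} Reveal all edges at vertices within distance $K-1$ of $x$, and call the graph that they form $\cB$. If $\cB$ is not a tree, set $G'=G$. Otherwise $\cB$ has at most $\Delta^K$ leaves, all at distance $K$ from $x$. At each leaf $y$ pick, by a fixed rule, an unrevealed core half-edge $h_y$. Let $u_y$ be uniform among the unrevealed half-edges in the class of $h_y$, these choices being independent of each other and of $\sigma$ given $\cB$. Let $\varphi$ be the product, in a fixed order, of the transpositions $(h_y\ u_y)$, and let $G'$ be the graph of $\varphi\sigma\varphi^{-1}$. It contains $\cB$, and by (S) it has the same law as $G$. We use primes for quantities computed in $G'$.

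Set $z_y=v(\sigma u_y)$. Given $G$, the vertices $z_y$ are independent. Since each $H_i$ has at least $cN$ unrevealed elements, there is a constant $C_1\ge1$ such that
\begin{equation}\label{eq:z}
\PP(z_y=z\mid G)\le C_1\pi(z)\qquad\text{for all }z\in V.
\end{equation}
Let $\tau$ be the time at which the walk from $x$ first reaches a leaf of $\cB$, and let $a_y$ be the probability that this leaf is $y$. These probabilities are the same in $G$ and $G'$. They sum to $1$, and $a_y\le2^{-K}$ by Lemma~\ref{lem:tree}(a).

\emph{Step 2: two likely events.} We claim that with probability at least $1-e^{CR}/n$, the graph $\cB$ is a tree and both of the following hold.
\begin{enumerate}
\item[(a)] The balls of radius $2R$ in $G$ around $x$ and around the $z_y$ are pairwise disjoint, and each induces a tree.
\item[(b)] For all $t\le L$ we have $\sum_ya_y\,\Ew_{z_y}[d_{X_R}(t)]\le C_1\bar d(t)+1/K$.
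\end{enumerate}
By Lemma~\ref{lem:cycle} and $1/\alpha\le\log n$, the ball around a fixed vertex contains a cycle with probability at most $e^{CR}/n$. By \eqref{eq:z}, the expected number of leaves $y$ for which the ball around $z_y$ contains a cycle is then at most $C_1\Delta^Ke^{CR}/n$. Again by \eqref{eq:z}, given $G$, any two of the balls meet with probability at most $C\Delta^{4R+1}/n$. Since $K\le R$, a union bound takes care of (a).

For (b) we use Hoeffding's inequality~\cite{Hoe}: if $U_y\in[0,1]$ are independent, then $\sum_ya_yU_y$ exceeds its mean by more than $\theta>0$ with probability at most $\exp(-2\theta^2/\sum_ya_y^2)$. Given $G$, the sum in (b) has mean at most $C_1\bar d(t)$, by \eqref{eq:z} and the stationarity of $\pi$. So (b) fails with probability at most $(L+1)\exp(-2^{K+1}/K^2)\le1/n$. This proves the claim.

Since $G'$ has the law of $G$, it now suffices to show that if (a) and (b) hold and $G'\in\cG$, then $x$ is not bad for $G'$.

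\emph{Step 3: the walk on $G'$.} By (a), the edges $\{h_y,\sigma h_y\}$ and $\{u_y,\sigma u_y\}$ are all distinct, and $G'$ is obtained by replacing them with $\{h_y,\sigma u_y\}$ and $\{u_y,\sigma h_y\}$. In particular $h_y$ now leads from $y$ to $z_y$. Let $W$ be the set of endpoints of these edges, so that $|W|\le4\Delta^K$. Walks on $G$ and $G'$ from the same vertex can be made to agree until they visit $W$. Hence for all $z\in V$ and $t\le L$,
\begin{equation}\label{eq:stable}
|d_z(t)-d'_z(t)|\le\Pw'_z(X_s\in W\text{ for some }s\le L),\qquad|\bar d(t)-\bar d'(t)|\le(L+1)\pi(W).
\end{equation}

Run the walk on $G'$ from $x$. Let $\cD$ be the event that $\tau<R$, that the next step uses $h_y$, where $y=X_\tau$, and that the following $R$ steps do not cross this edge again. By (a), the possible trajectories for these $R$ steps are exactly the trajectories of length $R$ from $z_y$ in $G$ which avoid the edge $\{u_y,\sigma u_y\}$, and they have the same probabilities in both graphs. By Lemma~\ref{lem:tree}(a) their total probability is at least $1/2$, and also $\Pw'_x(\tau<R)\ge1-3K/R\ge1/2$. Thus $\Pw_x'(\cD)\ge\frac12\cdot\frac1\Delta\cdot\frac12=\kappa$.

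The stopping time $\zeta=\min\{\tau+1+R,2R\}$ lies in $[R,2R]$ and equals $\tau+1+R$ on $\cD$. The same description of the trajectories, followed by (b) and \eqref{eq:stable}, gives
\[
\Ew'_x\big[d_{X_\zeta}(t)\one_{\cD}\big]\le\sum_ya_y\,\Ew_{z_y}[d_{X_R}(t)]\le C_1\bar d'(t)+\frac1K+C_1(L+1)\pi(W).
\]
By the strong Markov property, convexity of the distance, its monotonicity in time and \eqref{eq:stable},
\[
d'_x(t+2R)\le\Ew'_x\big[d'_{X_\zeta}(t)\big]\le(1-\kappa)d'(t)+\Ew'_x\big[d_{X_\zeta}(t)\one_{\cD}\big]+\sum_{s=R}^{2R+L}\Pw'_x(X_s\in W).
\]
As $G'\in\cG$, \eqref{eq:heat} bounds the last sum by $CL\Delta^K(e^{-cR}+n^{-1/2})$. Both this quantity and $(L+1)\pi(W)$ are $o(1/K)$, so $x$ is not bad for $G'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:worst}]
By Lemmas~\ref{lem:iso} and~\ref{lem:bad} and Markov's inequality, there is a constant $C_3$ such that with high probability $G\in\cG$ and at most $e^{C_3R}$ vertices are bad. By \eqref{eq:heat}, the walk from any vertex is then at a bad vertex at time $jR$ with probability at most $Ce^{C_3R}(e^{-cjR}+n^{-1/2})$. This is less than $1/K$ if $j$ is a large enough constant. The Markov property at time $jR$ gives the claim with $C_2=j+2$.
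\end{proof}

\appendix
\section{Proof of the counting lemma}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
We use four colours, the elements of $\{0,1\}^2$, and write $k^*$ for the colour $k$ with its coordinates exchanged. Given a colouring of the core half-edges, call a core edge \emph{violated} unless its two colours are $k$ and $k^*$ for some $k$. The \emph{profile} of the colouring is $(a_{ik})$, where $a_{ik}$ is the number of elements of $H_i$ with colour $k$. To a profile we attach
\[
q_{ik}=\frac{a_{ik}}{|H_i|},\qquad S=-\sum_{i,k}a_{ik}\log q_{ik},\qquad s=\sum_i\Big(|H_i|-\max_ka_{ik}\Big).
\]
Writing $q(h)=q_{ik}$ when $h\in H_i$ has colour $k$, every colouring with this profile satisfies $\prod_hq(h)=e^{-S}$.

A \emph{vertex colouring} is one in which the core half-edges at each vertex share a colour. Sets $A,B$ define the vertex colouring $x\mapsto(\one_A(x),\one_B(x))$. For this colouring, the right hand side of \eqref{eq:iso} is at least the number of violated edges. The sum on the left is at most $s$, because the vertices of any one colour lie all in $A$ or all outside $A$. So it suffices to find $\delta\in(0,1)$ such that with high probability no vertex colouring with $s\ge1$ has at most $b=\delta s$ violated edges. We fix a profile with $s\ge1$ and make three counts.

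First, there are at most $e^{S/3}$ vertex colourings with this profile. Indeed, the sum of $\prod_hq(h)^{1/3}$ over all vertex colourings factorises over the vertices, and a vertex of $V_i$ with $j\ge3$ core half-edges contributes $\sum_kq_{ik}^{j/3}\le1$.

Second, for any fixed $\sigma$, at most $e^{S/2}(e^2N/b)^b$ colourings have this profile and at most $b$ violated edges. To see this, let $\theta=b/N\le1$ and sum $\theta^{\#\{\text{violated edges}\}}\prod_hq(h)^{1/2}$ over all colourings. The sum factorises over the core edges. By the Cauchy--Schwarz inequality, an edge between $H_i$ and $H_j$ contributes at most
\[
\sum_k\sqrt{q_{ik}q_{jk^*}}+\theta\sum_{k,l}\sqrt{q_{ik}q_{jl}}\le1+4\theta.
\]
So the sum is at most $(1+4\theta)^{N/2}\le e^{2b}$, while each colouring being counted contributes at least $\theta^be^{-S/2}$.

Third, there are at least $e^S(e\sqrt s)^{-3m}$ colourings with this profile in total. Indeed, let $r(j)=j!\,(e/j)^j$ and $r(0)=1$. This sequence is increasing, and $r(j)\le e\sqrt j$ for $j\ge1$ by Stirling's bound. For each $i$, three of the four numbers $a_{ik}$ are at most $s$. Hence
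\[
\prod_i\frac{|H_i|!}{\prod_ka_{ik}!}=e^S\prod_i\frac{r(|H_i|)}{\prod_kr(a_{ik})}\ge e^Sr(s)^{-3m}.
\]

By (S), applied with an independent uniform admissible permutation, the number of violated edges of a fixed colouring has the same law as that of a uniform colouring with the same profile, independent of $\sigma$. The three counts therefore show that the probability that some vertex colouring with the given profile has at most $b$ violated edges is at most
\begin{equation}\label{eq:first}
(e\sqrt s)^{3m}\,e^{-S/6}\,(e^2N/b)^b.
\end{equation}
Each of the $s$ half-edges outside the most frequent colour of its class has $q(h)\le\min\{1/2,Cs/N\}$, so $S\ge cs\log(eN/s)$. On the other hand $b\log(e^2N/b)\le\delta\log(e^2/\delta)\,s\log(eN/s)$, which is at most $S/12$ when $\delta$ is a small enough constant. Then \eqref{eq:first} is at most $Cs^{2m}(s/(eN))^{cs}$. There are at most $Cs^{3m}$ profiles with a given value of $s$, so the total probability of failure is at most
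\[
C\sum_{s=1}^Ns^{5m}\Big(\frac{s}{eN}\Big)^{cs}.
\]
Each term tends to $0$ as $N\to\infty$ and is bounded by $s^{5m}e^{-cs}$, so the sum tends to $0$ by dominated convergence.
\end{proof}

\end{document}
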